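\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\WW}{\mathbb W}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\bR}{\mathbf R}
\newcommand{\gO}{\mathcal O}
\newcommand{\gF}{\mathcal F}
\newcommand{\gG}{\mathcal G}
\newcommand{\gQ}{\mathcal Q}
\newcommand{\gS}{\mathcal S}
\newcommand{\hE}{\widehat E}
\newcommand{\te}{\otimes}
\newcommand{\dt}{\bullet}
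\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Zipping Tate resolutions by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a theorem of Cox and Materov, Fl{\o}ystad showed that zipping
the Tate resolution of a bounded complex of coherent sheaves on $\PP(W)$
with the exterior coalgebra on a vector space $V$ gives the complex
produced by the method of Lascoux. We give a short proof, valid over any
field and for $V$ of any finite dimension. The exterior coalgebra is
treated as a module over the exterior algebra on $W^*$, and passing to
syzygies of this module leads to a case where the two complexes are equal.
The argument uses only Serre vanishing and the exactness of Koszul
complexes.

It also gives the formula for the terms of a Tate resolution, and the
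regular sequences needed to reduce zip complexes to squarefree complexes.
\end{abstract}

\maketitle

\section*{Introduction}

Why should the Tate resolution of a sheaf on projective space know the
differentials in resolutions of determinantal modules? The method of
Lascoux \cite{La}, \cite[Chapter 5]{We} pulls a sheaf on $\PP(W)$ back to
an incidence variety and pushes it down to the affine space with coordinate
ring $\Sym(V \te W^*)$. The result is a free complex whose terms are
cohomology groups, but whose maps are not explicit. D.~Cox and E.~Materov
\cite{CM} found that these maps can be read off from the Tate resolution.
G.~Fl{\o}ystad named the procedure \emph{zipping}, and in the main theorem
of \cite{Fl}, Theorem 3.3 there, he established it for complexes of
sheaves, with no restriction on the characteristic or on $\dim_\kk V$.
This note gives a simpler proof of that theorem.

\medskip
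\noindent{\bf Varying the coefficients.}
Zipping amounts to tensoring the Tate resolution, over the exterior algebra
$E$ on $W^*$, with a particular $E$-module. The complex of Lascoux is built
from the same module, as the derived global sections of a Koszul complex.
Both constructions make sense for any graded $E$-module $M$ living in
finitely many degrees, and it is easier to compare them for all $M$ at once.

\medskip
\noindent{\bf Dimension shifting.}
Both constructions are exact in $M$ and give exact complexes when $M$ is
free. So replacing $M$ by a syzygy module shifts each of them by one step.
It also lowers the top degree of $M$. After finitely many steps only very
positive twists of the sheaves are involved. These have no higher
cohomology, and in this range the Tate resolution is by construction the
complex of their global sections. The two complexes are then the same.

\medskip
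The note is arranged as follows.

\medskip
\noindent Section \ref{CoeffSec} fixes the geometric setting and attaches
two complexes to a module over the exterior algebra.

\medskip
\noindent Section \ref{ZipSec} recalls the construction of Tate
resolutions, states the theorem and its version with coefficients, and
compares our argument with earlier ones.

\medskip
\noindent Section \ref{RedSec} applies the version with coefficients to the
reduction of zip complexes. The proof of the theorem does not depend on it.

\medskip
\noindent Section \ref{ProofSec} contains the proof.

\section{Koszul complexes and coefficient modules}
\label{CoeffSec}

In this section we express both the method of Lascoux and the zipping
functor in terms of one module over the exterior algebra.

\subsection{The geometric setting}
Let $\kk$ be any field, and let $V$ and $W$ be vector spaces of dimensions
$n$ and $w \geq 1$. Fix dual bases $y_1, \ldots, y_w$ of $W$ and
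$e_1, \ldots, e_w$ of $W^*$. Put
\[ \PP = \PP(W) = \Proj \Sym(W), \qquad S = \Sym(V \te W^*), \qquad
X = \Spec S, \]
and write $\gO$ for $\gO_\PP$. Throughout, $\gF^\dt$ is a bounded complex of
coherent sheaves on $\PP$, and $D(S)$ is the derived category of graded
$S$-modules. The tensor product of two complexes means the total complex.

Let $\gQ$ be the cokernel of the subbundle inclusion
$\sum_s y_s \te e_s : \gO(-1) \to \gO \te W^*$. The quotient
$\Sym(V \te \gQ)$ of $\gO \te S$ defines a closed subscheme $Z$ of
$X \times \PP$. Let $p$ and $q$ be the projections from $X \times \PP$ to
$\PP$ and to $X$, and put
\[ \gS(\gF^\dt) = \gF^\dt \te \Sym(V \te \gQ) =
p_*(\gO_Z \te p^* \gF^\dt). \]
This is a complex of quasi-coherent sheaves of graded $S$-modules on $\PP$.
For such complexes $\RR\Gamma = \RR\Gamma(\PP, -)$ takes values in $D(S)$.
Since the scheme $X$ and the morphism $p$ are affine,
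\begin{equation} \label{EqAffine}
\Gamma(X, \RR q_*(\gO_Z \te p^* \gF^\dt)) =
\RR\Gamma(X \times \PP, \gO_Z \te p^* \gF^\dt) =
\RR\Gamma(\gS(\gF^\dt)),
\end{equation}
where all gradings come from the scalar action on $V$. This is the complex
given by the method of Lascoux.

\subsection{Modules over the exterior algebra}
Let $E = \bigoplus_l \wedge^l W^*$, with $W^*$ in degree $-1$. The module
$\hE = \Hom_\kk(E, \kk)$ is injective and free of rank one, and we identify
it with $E(-w)$. We let matrices act from the left, so our free modules are
right modules, and a map $\hE(j) \to \hE(j')$ of degree zero is left
multiplication by some $\beta \in \wedge^{j-j'} W^*$. (The
anti-automorphism of $E$ fixing $W^*$ interchanges left and right modules.)

\begin{definition}
A \emph{coefficient module} is a finite direct sum $M = \bigoplus_j M_j$ of
graded $S$-modules, with a left action of $E$ by $S$-linear maps of degree
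zero such that $W^* \cdot M_j \subseteq M_{j-1}$. We call $j$ the
\emph{weight}. To $M$ we associate the following.
\begin{itemize}
\item[a.] The additive functor $\WW_M$ from graded free $E$-modules to
graded $S$-modules which sends $\hE(j)$ to $M_j$, and the map $\beta$ to
multiplication by $\beta$. Equivalently
\[ \WW_M(P) = (P \te_E M)_w, \]
where the subscript is the sum of the degree in $P$ and the weight in $M$.
\item[b.] The bounded complex $\LL(M)$ of sheaves of graded $S$-modules with
$\gO(d) \te_\kk M_{-d}$ in cohomological degree $d$, and differential
$\sum_s y_s \te e_s$.
\end{itemize}
\end{definition}

Here $\LL$ is the functor of Bernstein, Gel'fand and Gel'fand \cite{BGG}. A
finite dimensional graded $E$-module is regarded as a coefficient module on
which $S$ acts through $\kk$.

\begin{example} \label{ExKoszul}
The complex $\LL(E)$ is the Koszul complex
\[ 0 \to \gO \to \gO(1) \te W^* \to \cdots \to \gO(w) \te \wedge^w W^*
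\to 0. \]
It is contractible on each open set $y_s \neq 0$. Hence
$\gF^\dt \te \LL(E)$ is exact.
\end{example}

\subsection{The exterior coalgebra}
Let $\Lambda_j = \wedge^j V \te S(-j)$, and let $e \in W^*$ act on
$\Lambda = \bigoplus_j \Lambda_j$ by the contraction
\[ e \cdot (v_1 \wedge \cdots \wedge v_j) = \sum_{s=1}^j (-1)^{j-s} \,
v_1 \wedge \cdots \widehat{v_s} \cdots \wedge v_j \te (v_s \te e). \]
This operator is linear in $e$ and has square zero, so $\Lambda$ is a
coefficient module. By iterating the formula we see that
$f_1 \wedge \cdots \wedge f_d \in \wedge^d W^*$ acts as the
comultiplication $\wedge^j V \to \wedge^{j-d} V \te \wedge^d V$ followed by
\[ \wedge^d V \to S_d, \qquad
u_1 \wedge \cdots \wedge u_d \mapsto \det(u_s \te f_t)_{s,t}. \]
This is the rule which defines the \emph{zipping functor} $\WW^V_W$ of
\cite{CM}, \cite[Section 2.2]{Fl}. Thus
\begin{equation} \label{EqZip}
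\WW^V_W = \WW_\Lambda.
\end{equation}

\begin{lemma} \label{LemKoszul}
There is a quasi-isomorphism $\gF^\dt \te \LL(\Lambda) \to \gS(\gF^\dt)$ of
complexes of sheaves of graded $S$-modules.
\end{lemma}

\begin{proof}
The complex $\LL(\Lambda)$ is the Koszul complex over $\gO \te S$ of the
inclusion $V \te \gO(-1) \to V \te W^* \te \gO$. This inclusion splits
locally. So $\LL(\Lambda)$ is locally the Koszul complex on some of the
variables of a polynomial ring, and it resolves $\Sym(V \te \gQ)$. The
augmented complex is bounded, exact and flat over $\gO$, and so it stays
exact when tensored with $\gF^\dt$.
\end{proof}

\section{Tate resolutions and zipping}
\label{ZipSec}

In this section we recall how the Tate resolution is constructed. We then
state the theorem and discuss its earlier proofs.

\subsection{Tate resolutions} \label{SubsecTate}
The twisted global sections of $\gF^\dt$ give a complex $\bR$ of finitely
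generated free $E$-modules,
\[ \bR^l = \bigoplus_{i+d = l} \Gamma(\gF^i(d)) \te \hE(-d), \qquad
\partial = \partial_\gF + (-1)^i \sum_s y_s \te e_s. \]
For every coefficient module $M$ we have an equality of complexes
\begin{equation} \label{EqTaut}
\WW_M(\bR) = \Gamma(\gF^\dt \te \LL(M)),
\end{equation}
since both sides have terms $\Gamma(\gF^i(d)) \te M_{-d}$ and differential
$\partial$.

The part of $\bR$ of internal degree $a + w$ is, up to shift,
$\Gamma(\gF^\dt(a) \te \LL(E))$. It is exact for $a \gg 0$, by Example
\ref{ExKoszul} and Serre vanishing. Since $\hE(-d)$ lives in degrees
$\geq d$, there is an integer $c$ such that $\bR$ is exact in cohomological
degrees $> c$. Splice $\bR^c \to \bR^{c+1} \to \cdots$ with a minimal free
resolution of the kernel of its first map. This gives an exact complex of
finitely generated free modules
\[ T : \quad \cdots \to T^{c-2} \to T^{c-1} \to \bR^c \to \bR^{c+1} \to
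\cdots. \]
It is the direct sum of a contractible complex and a minimal complex, that
is, one whose matrices have entries in the ideal $(W^*)$. The minimal
summand is the \emph{Tate resolution} $\TT(\gF^\dt)$. For a single sheaf
this is the definition of Eisenbud, Fl{\o}ystad and Schreyer
\cite[Section 4]{EFS}.

\begin{remark}
For complexes, \cite{Fl} refers to \cite[Theorem 10]{Co}. There one writes
$\gF^\dt \cong \LL(N)$ in the derived category, with $N$ a finite
dimensional graded $E$-module, and splices a projective and an injective
resolution of $N$. Let us check that the minimal complex so obtained is the
one above.

As free $E$-modules are injective, an exact complex of them is determined up
to homotopy by any one of its cocycle modules, taken up to free summands. A
quasi-isomorphism of bounded complexes of coherent sheaves induces one on
$\Gamma(-(d))$ for all $d \geq d_0$, if $d_0$ is large. It therefore induces
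one between the subcomplexes of the two complexes $\bR$ given by
$d \geq d_0$. These are bounded below complexes of injectives, so they are
homotopy equivalent, and their cocycle modules agree up to free summands. We
may thus assume $\gF^\dt = \LL(N)$. Then $\bR$ agrees in large cohomological
degrees with the complex denoted $\mathbf{RL}(N)$ in \cite{EFS}, and this is
an injective resolution of $N$ by \cite[Theorem 2.6]{EFS}.
\end{remark}

\subsection{The zip complex}
The following is \cite[Theorem 3.3]{Fl}. We prove it in Section
\ref{ProofSec}.

\begin{theorem} \label{TheMain}
Let $\gF^\dt$ be a bounded complex of coherent sheaves on $\PP(W)$, and let
$F_\dt = \WW^V_W(\TT(\gF^\dt))$, indexed homologically.
\begin{itemize}
\item[a.] In the derived category of graded $S$-modules,
$F_\dt \cong \Gamma(X, \RR q_*(\gO_Z \te p^* \gF^\dt))$.
\item[b.] The terms of $F_\dt$ are
\[ F_i = \bigoplus_j \wedge^{i+j} V \te S(-i-j) \te
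\HH^j(\PP, \gF^\dt(-i-j)). \]
\item[c.] Its homology is $H_i(F_\dt) = \HH^{-i}(\PP, \gS(\gF^\dt))$.
\end{itemize}
\end{theorem}

All three parts will come from the next statement.

\begin{proposition} \label{ProCoeff}
For every coefficient module $M$ there is an isomorphism in $D(S)$
\[ \WW_M(\TT(\gF^\dt)) \cong \RR\Gamma(\gF^\dt \te \LL(M)). \]
\end{proposition}

Cox and Materov \cite[Theorem 1.4]{CM} treat a single sheaf, in
characteristic zero and with $n < w$, by representation theory. The proof in
\cite[Section 8]{Fl} applies (\ref{EqTaut}), for $M = \Lambda$, to an
injective resolution of $\gF^\dt$. It must then know that the resulting
complex of infinitely generated $E$-modules is homotopy equivalent to the
Tate resolution, and this is quoted from \cite[Corollary 3.2.3]{FlD}. One
could instead use the Fourier--Mukai description of Tate resolutions due to
Brown and Erman \cite[Section 3]{BE}, but there too a minimal model has to
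be extracted and matched with the spliced complex. We share Lemma
\ref{LemKoszul} and the case $M = \Lambda$ of (\ref{EqTaut}) with \cite{Fl}.
What we remove is this comparison, together with the injective or \v Cech
resolution that calls for it.

The closest result to Proposition \ref{ProCoeff} that we know is Coand\u a's
\cite[Lemma 6]{Co}, which generalizes a remark in \cite{BGG}. In dual form it
identifies the homology groups of the two sides for finite dimensional $M$.
Its proof reduces to the residue field and then compares $\mathrm{Ext}$
groups over $E$ with the cohomology of line bundles. Letting $E$ act by
contraction on exterior powers goes back at least to the Chow complexes of
Eisenbud, Schreyer and Weyman \cite[Section 1]{ESW}, and Eisenbud and
Schreyer \cite{ES} compute direct images from Tate resolutions by way of a
relative Beilinson monad. Dimension shifting is of course a classical device
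of Tate cohomology. Our contribution is to apply it to the coefficient
module, where it does all the work.

\section{Reduction to squarefree complexes}
\label{RedSec}

The passage from zip complexes to squarefree complexes in \cite{Fl} rests on
Theorem 6.7 there, which is proved using degeneracy loci and projections. In
this section we deduce it from Proposition \ref{ProCoeff}, without the
hypothesis that $n$ is at least the dimension of the support.

Let $x_1, \ldots, x_n$ be a basis of $V$ and let $\gG$ be a coherent sheaf
on $\PP$. Given nonzero forms $\ell_1, \ldots, \ell_n \in W$ and
$I \subseteq \{1, \ldots, n\}$, let $\gG_I$ be the restriction of $\gG$ to
the linear space where the $\ell_i$, $i \in I$, vanish. Call the forms
\emph{general} for $\gG$ if each $\ell_i$ is a nonzerodivisor on $\gG_I$ for
all $I \subseteq \{1, \ldots, i-1\}$. This asks only that each hyperplane in
turn avoid finitely many associated points, so it holds for a general choice
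when $\kk$ is infinite.

\begin{corollary}
Let $\gG$ be $1$-regular and let $\ell_1, \ldots, \ell_n$ be general for
$\gG$. Then any basis of
$U = \bigoplus_i x_i \te \ell_i^\perp \subseteq V \te W^*$ is a regular
sequence on $\Gamma(\PP, \gS(\gG))$.
\end{corollary}

\begin{proof}
Identify $\overline S = S/(U)$ with $\kk[x_1, \ldots, x_n]$ by
$x_i \te e \mapsto e(\ell_i) x_i$. Let $F_\dt$ be the zip complex of $\gG$.
Then $F_\dt \te_S \overline S = \WW_M(\TT(\gG))$ for
$M = \Lambda \te_S \overline S$. The action of $E$ on $M$ preserves the
$\mathbb N^n$-grading. The piece of $M$ in a multidegree $\mathbf a$ with
support $I$ is the exterior algebra on the $x_i$, $i \in I$, with $e$ acting
as contraction with $x_i \mapsto e(\ell_i)$. So $\LL$ takes this piece to the
Koszul complex on the forms $\ell_i$, $i \in I$. Proposition \ref{ProCoeff}
and generality give
\[ H_s(F_\dt \te_S \overline S)_{\mathbf a} = H^{-s}(\PP, \gG_I). \]
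Cutting with a linear nonzerodivisor preserves regularity, so $\gG_I$ is
$1$-regular and has no higher cohomology. Hence $F_\dt \te_S \overline S$
has homology only in degree $0$.

Now let $C$ be a complex of finitely generated graded free modules over a
polynomial ring, and $u$ a variable such that $C/uC$ has homology only in
degree $0$. By the long exact sequence, $u$ is surjective on $H_s(C)$ for
$s \neq 0$, so these modules vanish by Nakayama's lemma. The same sequence
shows that $u$ is injective on $H_0(C)$, with cokernel $H_0(C/uC)$. Applying
this to the members of a basis of $U$, starting from the last, we find that
they form a regular sequence on $H_0(F_\dt) = \Gamma(\PP, \gS(\gG))$.
\end{proof}

\section{Proof of Theorem \ref{TheMain}}
\label{ProofSec}

We first prove the version with coefficients. The theorem then follows by
taking for $M$ the exterior coalgebra and the residue field.

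\begin{proof}[Proof of Proposition \ref{ProCoeff}]
Let $\bR$, $c$ and $T$ be as in Subsection \ref{SubsecTate}, and put
\[ A(M) = \WW_M(T), \qquad B(M) = \RR\Gamma(\gF^\dt \te \LL(M)). \]
The functor $\WW_M$ is additive and $T$ is homotopy equivalent to
$\TT(\gF^\dt)$, so we must show that $A(M) \cong B(M)$. Choose $r$ so large
that:
\begin{itemize}
\item[i.] The sheaves $\gF^i(d)$ with $d \geq r$ have no higher cohomology.
\item[ii.] No $\hE(-d)$ with $d \geq r$ occurs in $\bR$ or in $T$ in a
cohomological degree $< c$.
\end{itemize}
Condition i.\ is Serre vanishing. Condition ii.\ can be met for $\bR$ because
$\gF^\dt$ is bounded. It can be met for $T$ because $E$ lives in degrees
$\leq 0$, so that the terms of a minimal free resolution vanish above the
top degree of the module resolved.

We use induction on an integer $t \geq -r$ such that $M_j = 0$ for $j > t$.

\medskip
\noindent{\it The case $t = -r$.} By ii.\ the functor $\WW_M$ kills the terms
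of $T$ and of $\bR$ in cohomological degrees $< c$, and from degree $c$ on
these complexes are equal. So by (\ref{EqTaut})
\[ A(M) = \WW_M(\bR) = \Gamma(\gF^\dt \te \LL(M)). \]
By i.\ the terms of the bounded complex $\gF^\dt \te \LL(M)$ have no higher
cohomology, so the right side is $B(M)$.

\medskip
\noindent{\it The induction step.} Let $E$ act on $E \te_\kk M$ through the
first factor and $S$ through the second. Multiplication gives an exact
sequence of coefficient modules
\[ 0 \to M' \to E \te_\kk M \to M \to 0. \]
It is bijective in weights $\geq t$, so $M'_j = 0$ for $j > t-1$, and
$A(M') \cong B(M')$ by induction. The terms of $T$ are free over $E$, and the
terms of $\gF^\dt \te \LL(M)$ depend on $M$ only through tensor products over
$\kk$. Hence both $A$ and $B$ turn the sequence into a distinguished triangle
in $D(S)$.

The middle terms of these triangles are zero. Indeed
$A(E \te_\kk M) = (T \te_\kk M)_w$ is exact because $T$ is exact. And
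$\LL(E \te_\kk M)$ is, over $\gO$, a direct sum of twists and shifts of
$\LL(E)$, so its tensor product with $\gF^\dt$ is exact by Example
\ref{ExKoszul}. Therefore
\[ A(M) \cong A(M')[1] \cong B(M')[1] \cong B(M). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheMain}]
Take $M = \Lambda$. By (\ref{EqZip}), Proposition \ref{ProCoeff} and Lemma
\ref{LemKoszul},
\[ F_\dt = \WW_\Lambda(\TT(\gF^\dt)) \cong
\RR\Gamma(\gF^\dt \te \LL(\Lambda)) \cong \RR\Gamma(\gS(\gF^\dt)). \]
This gives part c., and together with (\ref{EqAffine}) it gives part a.

Now take $M = \kk$, placed in weight $l$, so that $\LL(M) = \gO(-l)[l]$.
Since $\TT(\gF^\dt)$ is minimal, the complex $\WW_M(\TT(\gF^\dt))$ has zero
differential, and its term in cohomological degree $-i$ is the multiplicity
space of $\hE(l)$ in $\TT^{-i}(\gF^\dt)$. By Proposition \ref{ProCoeff} this
space is $\HH^{l-i}(\PP, \gF^\dt(-l))$. Writing $l = i+j$ we obtain
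\[ \TT^{-i}(\gF^\dt) = \bigoplus_j \hE(i+j) \te
\HH^j(\PP, \gF^\dt(-i-j)), \]
which is the formula of \cite[Theorem 4.1]{EFS} and \cite[Theorem 10]{Co}.
Applying $\WW^V_W$ gives part b.
\end{proof}

\end{document}
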